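# The modular units and cuspidal class numbers of Drinfeld modular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekeler expressed the boundary orders of the discriminant and division forms through partial zeta values. We determine all modular units, for every coefficient ring $A$, every rank $r\ge2$ and every level, and hence exactly which boundary divisors are divisors of modular units. We deduce a closed formula for the cuspidal class number of $\mathrm{GL}(Y)$ and of every principal congruence subgroup. Consequences include the Manin–Drinfeld theorem in this generality, the maximal modular root of the discriminant, and a conjecture of Ho.

## 1. Introduction

### Setting

Let $K$ be a global function field with constant field $\mathbb F_q$ of characteristic $p$. Let $\infty$ be a place of norm $q_\infty$, and $A$ the ring of functions regular away from $\infty$. We write $|\cdot|$ for the absolute value at $\infty$ and for the norm of ideals. The letter $v$ denotes a prime of $A$, with completed local ring $O_v$, uniformizer $\pi_v$ and norm $q_v$. Let $\mathbb A$ be the ring of adeles away from $\infty$.

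Fix $r\ge2$ and an $A$-lattice $Y\subset V=K^r$. Put
$$\Gamma(\mathfrak n)=\ker\big(\mathrm{SL}(Y)\to \mathrm{SL}(Y/\mathfrak nY)\big),\qquad \sigma=\frac{q_\infty^r-1}{q_\infty-1}.$$
Let $\mathcal K(\mathfrak n)\subset\prod_v\mathrm{GL}(Y_v)$ be the principal congruence subgroup. Let $\Psi\subset C_\infty^r$ be the cone over Drinfeld's space $\Omega^r$. For a lattice $Y'$ and $u\in V\setminus Y'$, the function $E_u^{Y'}(\omega)=e_{Y'\omega}(u\omega)^{-1}$ is the Eisenstein series of weight one, the reciprocal of a division form.

Let $\lambda\neq0$ be a linear form on $V$ and $\Lambda$ a lattice in $H=\ker\lambda$. Call $(\lambda,\Lambda)$ *admissible* for a function if the function is invariant under the transvections $x\mapsto x+\lambda(x)b$, $b\in\Lambda$. A holomorphic $f$ on $\Psi$ then has a Laurent expansion in $t=e_{\Lambda\omega}(x_0\omega)^{-1}$, where $\lambda(x_0)=1$. We call its order $\operatorname{ord}_{\lambda,\Lambda}f$. Passing to a sublattice of $\Lambda$ multiplies the order by the index.

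A *modular unit* of weight $k\in\mathbb Z$ is an invertible holomorphic function on $\Psi$ that is homogeneous of degree $-k$, is invariant under some $\Gamma(\mathfrak n)$, and has finite orders.

The set $\mathrm{Bd}(\mathfrak n)$ of boundary divisors for $\Gamma(\mathfrak n)$ is the set of $\Gamma(\mathfrak n)$-orbits of hyperplanes $H$. Orders along them are taken with the largest $\Lambda$ whose transvections lie in $\Gamma(\mathfrak n)$. Put
$$\mathrm{Cl}(\mathfrak n)=\frac{\mathbb Z[\mathrm{Bd}(\mathfrak n)]}{\operatorname{div}(\text{units for }\Gamma(\mathfrak n))},\qquad 
\mathrm{Cl}^0(\mathfrak n)=\frac{\mathbb Z[\mathrm{Bd}(\mathfrak n)]^{\deg 0}}{\operatorname{div}(\text{units of weight }0\text{ for }\Gamma(\mathfrak n))}.$$
For $\mathfrak n\ne A$, the group $\mathrm{Cl}^0(\mathfrak n)$ is the cuspidal divisor class group of the Satake compactification, by [G, Thm. 7.16]. Define $\mathrm{Cl}(\mathrm{GL}(Y))$ like $\mathrm{Cl}(\mathfrak n)$, using $\mathrm{GL}(Y)$-invariant units and the uniformizer $t^{q-1}$.

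### Previous results

Gekeler [G, Thms. 9.13, 10.3] computed the orders of the $E_u^{Y}$ and of the discriminants $\Delta_{\mathfrak n}$. He deduced that $\mathrm{Cl}(\mathrm{GL}(Y))$ is finite [G, Thm. 10.7] and left the case of $\Gamma(\mathfrak n)$ open [G, Rem. 10.8]. Relations among these particular units are studied in [G5]. Wei [We] parametrizes such units by Schwartz functions.

Finiteness of cuspidal class groups was known for $r=2$ [G3] and for $A=\mathbb F_q[T]$ [Ka]. In rank two, Gekeler [G2] describes these groups through quotient graphs. For $X_0(\mathfrak n)$ over $\mathbb F_q[T]$, the rational cuspidal group is known for prime power level [H1] and for square-free level (G.-T. Chen, as reported in [H2]). Ho [H2] conjectures a bound on the roots of $\Delta$-quotients, which is known in those two cases. In rank $r\geq 3$, the only exact computation I know in the literature is that of Papikian and Wei [PW], for $\Gamma_0(\mathfrak p)$ over $\mathbb F_q[T]$.

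### New results

Let $S$ be the group of locally constant, compactly supported functions $V\otimes\mathbb A\to\mathbb Z$, and $S_{\mathbb Q}=S\otimes\mathbb Q$. We write $1_{u+Y'}$ for the characteristic function of the closure of $u+Y'$.

A homogeneous invertible function $f$ on $\Psi$ is determined up to a constant by a measure $\mu(f)$ on $\mathbb P(V_\infty)$; see (F1) below. For $\varphi\in S_{\mathbb Q}$ and $W\subset \mathbb P(V_\infty)$ compact open, put
$$\mu_\varphi(W)=\sum_{0\ne x\in V,\ [x]\in W}\varphi(x)\|x\|^{-s}\,\Big|_{s=0},$$
by analytic continuation (§4). We say that $f$ *has exponent* $\varphi$ if $\mu(f)=\mu_\varphi$. This is the precise meaning of the divergent product $f=\prod_{x\neq0}(x\omega)^{-\varphi(x)}$. For example, $\Delta_{\mathfrak n}$ has exponent $1_{\mathfrak n^{-1}Y}-|\mathfrak n|^r1_Y$.

For $(\lambda,\Lambda)$ admissible for $\varphi$, put
$$Z_{\lambda,\Lambda}(\varphi)=\sum_{a\in K^*}|a|^{-s}\sum_{x\in V/\Lambda,\ \lambda(x)=1}\varphi(ax)\,\Big|_{s=0}.$$
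This is a finite linear combination of partial zeta values at $1-r$.

Finally, choose nonzero $x_v,y_v\in V_v$ for all $v$, with $x_v$ and $\pi_vy_v$ primitive in $Y_v$ for almost all $v$. The corresponding *period* of $\varphi=\bigotimes\varphi_v$ is the finite sum
$$\sum_{a\in K^*}\prod_v\big(\varphi_v(ax_v)-\varphi_v(ay_v)\big).$$
Periods are extended linearly to $S_{\mathbb Q}$.

**Theorem A.**

1. Every modular unit $f$ for $\Gamma(\mathfrak n)$ has a $\mathcal K(\mathfrak n)$-invariant exponent $\varphi\in S_{\mathbb Q}$. Its weight is $-\varphi(0)$, and $\operatorname{ord}_{\lambda,\Lambda}f=Z_{\lambda,\Lambda}(\varphi)$. It is constant if and only if all periods of $\varphi$ vanish.
2. A function $\varphi\in S_{\mathbb Q}$ is the exponent of a modular unit if and only if all its periods are integers and $Z_{\lambda,\Lambda}(\varphi)\in\mathbb Z$ for one admissible pair. If $\varphi$ is $\mathcal K(\mathfrak n)$-invariant, this unit is $\Gamma(\mathfrak n)$-invariant.

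Let $\chi$ run over the characters of the ray class group $\mathbb A^*/K^*(\mathbb A^*\cap\mathcal K(\mathfrak n))$. Put $L_A(\chi,s)=\prod_v(1-\chi(v)q_v^{-s})^{-1}$, with $\chi(v)=0$ if $\chi$ is ramified at $v$. Put $N_v(j)=\#\mathbb P^{r-1}(O_v/\pi_v^j)$, with $N_v(0)=1$, and $N=\#\mathbb P^{r-1}(A/\mathfrak n)$.

If $v$ has exponent $m\ge1$ in $\mathfrak n$ and exponent $c$ in the conductor of $\chi$, set
$$\varepsilon_v(\chi)=\big|1-\chi(v)q_v^{-r}\big|^{1-1/N_v(m)}\;q_v^{\,(\frac{3r}2-1)m-(r-\frac12)c-\frac r2\sum_{j=c}^{m-1}N_v(j)/N_v(m)}.$$
Let $\nu$ be the number of primes dividing $\mathfrak n$. Put $\kappa=2^{\nu-2}\,\#\mathrm{Pic}\,A[1/\mathfrak n]$ if $\nu\ge2$, and $\kappa=0$ otherwise.

**Theorem B.**

1. For every nonzero ideal $\mathfrak n$,
$$\#\mathrm{Cl}(\mathfrak n)=\sigma\,(q-1)^{1-\kappa}\,\Pi(\mathfrak n),\qquad \Pi(\mathfrak n):=\prod_\chi\Big(|L_A(\chi,1-r)|\prod_{v\mid\mathfrak n}\varepsilon_v(\chi)\Big)^N .$$
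2. For $\mathfrak n\ne A$,
$$\#\mathrm{Cl}^0(\mathfrak n)=\frac{\#\mathrm{Cl}(\mathfrak n)}{|\zeta_A(1-r)|\,|\mathfrak n|^{2r-1}\prod_{v\mid \mathfrak n}(1-q_v^{-r})}.$$
3. Let $h=\#\mathrm{Pic}A$, $R=\mathbb Z[\mathrm{Pic}A]$ and $\vartheta=\frac1{q-1}\sum_{(\mathfrak a)}\zeta_{(\mathfrak a^{-1})}(1-r)\,(\mathfrak a)$, where $\zeta_{(\mathfrak a)}$ is the zeta function of the ideal class $(\mathfrak a)$. Then $\mathrm{Cl}(\mathrm{GL}(Y))\cong R/(R\cap\vartheta R)$. Its order is
$$\sigma(q-1)^{2-h}\prod_{\chi\in\widehat{\mathrm{Pic}A}}|L_A(\chi,1-r)|.$$

For example, if $A=\mathbb F_q[T]$, $r=2$ and $\mathfrak p$ is a prime of norm $Q$, then
$$\#\mathrm{Cl}^0(\mathfrak p)=\Big(\frac{Q^2-1}{q^2-1}\Big)^{Q-1}\prod_{\chi\ne1}\big(Q^{1/2}|L_A(\chi,-1)|\big)^{Q+1}.$$

Let $\Delta$ be the discriminant of weight $q_\infty^r-1$. A $(q-1)$-th root of it is constructed in [G, Prop. 10.16].

**Corollary C.**

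1. (Manin–Drinfeld.) On the Satake compactification for any congruence subgroup, any two boundary divisors have linearly equivalent positive multiples.
2. $\Delta$ is the $k$-th power of a modular unit if and only if $k\mid q_\infty-1$. The root $\eta=\Delta^{1/(q_\infty-1)}$ is a modular form for $\mathrm{SL}(Y)$.
3. The group of all modular units, modulo the subgroup generated by the constants, the $E_u^{Y'}$ and $\eta$, is isomorphic to
$$\bigoplus_{i\ge1}\Big(\bigwedge\nolimits^{2i}(K^*/\mathbb F_q^*)\Big)\otimes\mathbb Z/(q-1).$$
4. (Ho's conjecture [H2, Conj. 1.5].) Let $A=\mathbb F_q[T]$ and $r=2$. Suppose that $\prod_{a\mid\mathfrak n}\Delta(az)^{r_a}$, with $a$ monic and $r_a\in\mathbb Z$, has a $k$-th root that is a modular function on $X_0(\mathfrak n)$. Then $k\mid(q-1)(q^2-1)r_a$ for all $a$.

The classical models for these statements are due to Kubert and Lang [KL, Ku]. The use of Fourier coefficients to bound roots comes from [G1, PW]. Lemma 2 uses Anderson's double complex [An], and Lemma 8 follows Sinnott's method [Si].

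## 2. Results used

Besides strong approximation and Weil's theorems on abelian $L$-functions, we use the following.

**(F1)** (van der Put for $r=2$; [G4] in general.) There is a $\mathrm{GL}(V_\infty)$-equivariant isomorphism $f\mapsto\mu(f)$ from the homogeneous invertible functions on $\Psi$, modulo constants, onto the finitely additive $\mathbb Z$-valued measures on $\mathbb P(V_\infty)$. It sends $(x\omega)^{-1}$ to the Dirac measure at $[x]$, and the total mass of $\mu(f)$ is the weight of $f$. It is compatible with limits that are uniform on affinoids. The references treat weight zero, and the general case follows by multiplying by a power of a linear form.

**(F2)** [G, Thm. 9.13]. Let $u\in\mathfrak n^{-1}Y'\setminus Y'$, $\mathfrak a=\lambda(Y')$ and $\Lambda=\mathfrak n\mathfrak a^{-1}(Y'\cap H)$. With $\zeta_{c,\mathfrak a}(s)=\sum_{0\ne a\in c+\mathfrak a}|a|^{-s}$,
$$\operatorname{ord}_{\lambda,\Lambda}E_u^{Y'}=|\mathfrak n\mathfrak a^{-1}|^{r-1}\big(\zeta_{\lambda(u),\mathfrak a}(1-r)-\zeta_{0,\mathfrak a}(1-r)\big).$$

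**(F3)** [G, Thm. 5.4, Rem. 7.19], [BBP]. A weak modular form with all orders $\geq0$ is a modular form, and modular forms are algebraic. In particular, a modular unit with all orders zero is constant, and a modular unit of weight zero is a rational function.

**(F4)** [Dr], [Hu, §§2–3]. For $\mathfrak n\neq A$, the moduli scheme over $K$ of Drinfeld modules of rank $r$ with level $\mathfrak n$ structure is irreducible. Its analytic space is $\mathrm{GL}_r(K)\backslash(\Omega^r\times\mathrm{GL}_r(\mathbb A)/\mathcal K(\mathfrak n))$. The point $(\omega,g)$ has lattice $Y_g\omega$, where $Y_g=V\cap\hat Yg^{-1}$, and level structure $u\mapsto e_{Y_g\omega}(ug^{-1}\omega)$. Here $ug^{-1}$ is taken in $V/Y_g=(V\otimes\mathbb A)/\hat Yg^{-1}$.

**(F5)** (Triviality of the metaplectic kernel [Mo], [PR].) A topological central extension of $\mathrm{SL}_r(\mathbb A)$ by $\mathbb R/\mathbb Z$ that splits over $\mathrm{SL}_r(K)$ is trivial. Recall that $\mathbb A$ omits the nonarchimedean place $\infty$.

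## 3. The period lattice

A *level* is a product $\mathcal K=\prod\mathcal K_v$ of open subgroups $\mathcal K_v\subset\mathrm{GL}(Y_v)$, with equality for almost all $v$. Let $M_v$ be the free abelian group on the $\mathcal K_v$-orbits $[x]$ in $V_v\setminus0$, and $D_v$ its subgroup of degree zero. Put $\tau_v[x]=[\pi_v^{-1}x]$ and $\Sigma_v=Y_v\setminus\pi_vY_v$.

If $o_1,\dots,o_k$ are the orbits in $\Sigma_v$, they form a $\mathbb Z[\tau_v^{\pm1}]$-basis of $M_v$. The elements $(1-\tau_v)o_1$ and $o_i-o_1$ ($i>1$) form such a basis of $D_v$. Let $M$ and $D$ be the restricted tensor products, taken with respect to $[\Sigma_v]$ and $(1-\tau_v)[\Sigma_v]$.

Both are modules over $\mathbb G=\mathbb A^*/(\mathbb A^*\cap\mathcal K)$. They are free of finite rank over $\mathbb Z[I]$, where $I\subset\mathbb G$ is the subgroup of finite index generated by the $\tau_v$. Choose a decomposition $K^*=\mathbb F_q^*\times P$. Then $P$ is free abelian and embeds in $\mathbb G$ with finite index. Subscripts by groups denote coinvariants.

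**Lemma 1.** A $\mathbb G$-module $X$ that is free of finite rank over $\mathbb Z[I]$ is finitely generated and projective over $\mathbb Z[P]$.

*Proof.* The module $X$ is free of finite rank over $\mathbb Z[P']$, where $P'=P\cap I$. Write $P=P_1\times P_2$ with $P_1$ of finite rank and $P_2\subset P'$. Tensoring $X$ with the Koszul resolution of $\mathbb Z$ over $\mathbb Z[P/P_2]$ shows that $X$ has finite projective dimension $n$ over $\mathbb Z[P]$.

Now we use Serre's argument. Choose $X'$ with $\mathrm{Ext}^n_P(X,X')\ne0$. The surjection $\mathrm{Ind}_{P'}^PX'\to X'$ induces a surjection $\mathrm{Ext}^n_{P'}(X,X')\to\mathrm{Ext}^n_P(X,X')$. Hence $n=0$. ∎

A linear form on $D_v$ is a $\mathcal K_v$-invariant function on $V_v\setminus0$ modulo constants. It kills $\tau_v^kd$ for $|k|\gg0$, for each $d$, exactly when the function is constant near $0$ and near infinity. In that case it is represented by a unique Schwartz function.

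Taking tensor products identifies $S^{\mathcal K}$ with the linear forms $\varphi:D\to\mathbb Z$ such that, for each $d$, the function $c\mapsto\varphi(cd)$ on $\mathbb G$ has finite support. Thus $S^{\mathcal K}\cong\mathrm{Hom}_{\mathbb Z[P]}(D,\mathbb Z[P])$. By Lemma 1, $S^{\mathcal K}$ is projective over $\mathbb Z[P]$, and
$$(S^{\mathcal K})_P=\mathrm{Hom}(D_P,\mathbb Z),\qquad \mathcal L^{\mathcal K}:=\mathrm{Hom}(D_{K^*},\mathbb Z)=\big((S^{\mathcal K})_P\big)^{\mathbb F_q^*}.\tag{1}$$

Put $\mathcal P=(S_{\mathbb Q})_{K^*}$ and $\langle\varphi,d\rangle=\sum_{a\in K^*}\varphi(ad)$. By (1), this pairing identifies $\mathcal P^{\mathcal K}$ with $\mathcal L^{\mathcal K}\otimes\mathbb Q$. The periods are its values on the generators $\bigotimes([x_v]-[y_v])$ of $D$. So a class in $\mathcal P$ is determined by its periods, and $\mathcal L=\bigcup\mathcal L^{\mathcal K}\subset\mathcal P$ is the group of classes with integral periods.

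Let $\bar S\subset\mathcal L$ be the image of $S$. Under $\mathcal L\cong(S_P)^{\mathbb F_q^*}$ it is the image of the norm. Hence $\mathcal L/\bar S$ is the Tate group $\hat H^0(\mathbb F_q^*,S_P)$. Put $\alpha_0=[1_Y]/(q-1)\in\mathcal L$.

**Lemma 2.** Let $X\to B$ be a surjection of $K^*$-modules whose kernel is an induced $\mathbb F_q^*$-module. Suppose that $X$ is flat over $\mathbb Z[P]$, that $\mathbb F_q^*$ acts trivially on $B$, and that all $H_i(P,B)$ are torsion-free. Then, naturally,
$$\hat H^j(\mathbb F_q^*,X_P)\cong\bigoplus_{i\equiv j\ (2)}H_i(P,B)/(q-1).$$

*Proof.* Form the direct-sum total complex of the Koszul complex for $P$ and the 2-periodic Tate complex for $\mathbb F_q^*$. It is the direct limit of the complexes for the finitely generated direct factors of $P$. Those are bounded in the Koszul direction, so we may take homology in either direction first.

For $X$, flatness gives $\hat H^*(\mathbb F_q^*,X_P)$. For the kernel we get zero. For $B$, the total complex is a direct sum of even shifts of the cone of multiplication by $q-1$ on the Koszul complex. This gives the right side. ∎

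**Lemma 3.**

1. $\mathcal L/\bar S\cong\bigoplus_{i\ge0}\bigwedge^{2i}P\otimes\mathbb Z/(q-1)$. The group $\mathrm{GL}_r(\mathbb A)$ acts trivially on it, and $\alpha_0$ generates the summand $i=0$.
2. For $\mathcal K=\mathcal K(\mathfrak n)$ with $\nu\ge1$, the torsion subgroup of $D_{K^*}$ is isomorphic as a $\mathbb G$-module to $\big(\mathbb Z/(q-1)\big)[\mathrm{Pic}\,A[1/\mathfrak n]]^{2^{\nu-1}}$. For $\nu=0$ we have $D_{K^*}=\mathbb Z[\mathrm{Pic}A]$.

*Proof.* For (1), apply Lemma 2 to $S\to\mathbb Z$, $\varphi\mapsto\varphi(0)$. The kernel is induced because $\mathbb F_q^*$ acts freely away from $0$.

For (2), the case $\nu=0$ is clear. Otherwise the torsion is $\hat H^{-1}(\mathbb F_q^*,D_P)$, which is dual to $\hat H^1(\mathbb F_q^*,(S^{\mathcal K})_P)$. Apply Lemma 2 to the map on $S^{\mathcal K}$ that sets the variables at all $v\mid\mathfrak n$ equal to zero. Its kernel is free over $\mathbb Z[\mathbb F_q^*]$, since $\mathbb F_q^*$ permutes the orbits in $V_v\setminus 0$ freely for $v\mid\mathfrak n$.

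The target $B$ is the free abelian group on the fractional ideals of $A[1/\mathfrak n]$. The stabilizer in $P$ of such an ideal has rank $\nu$. So Shapiro's lemma gives $H_i(P,B)=\mathbb Z[\mathrm{Pic}\,A[1/\mathfrak n]]\otimes\bigwedge^i\mathbb Z^\nu$, and (2) follows. ∎

## 4. Measures and orders

In the definition of $\mu_\varphi(W)$, we allow any locally constant function $\|\cdot\|$ on the cone over $W$ with values in $q_\infty^{\mathbb Z}$ and $\|ax\|=|a|\|x\|$. A *ball* is a coset of an $O_\infty$-lattice of $H_\infty$ in a chart $\{\lambda=1\}\subset\mathbb P(V_\infty)$, with $\lambda$ defined over $K$. Every compact open set is a finite disjoint union of balls on each of which $\|x\|/|\lambda(x)|$ is constant.

Let $W$ be a ball. Consider the points of the cone over $W$ with $|\lambda(x)|=q_\infty^k$. For $k\ll0$ none of them lies in $u+Y'$. For $k\gg0$ exactly $(q_\infty-1)p^eq_\infty^{rk}$ of them do, with $e\in\mathbb Z$ independent of $k$. Indeed, all cosets of a large $O_\infty$-lattice contain the same number of points of $u+Y'$, and this number is a power of $p$.

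Summing the geometric series shows that $\mu_\varphi$ is a well-defined measure, independent of $\|\cdot\|$, and that for some $e'\geq0$
$$\mu_{1_{u+Y'}}(W)\equiv-p^{e'}/\sigma\pmod{\mathbb Z}.\tag{2}$$
For $u=0$ this congruence holds modulo $(q-1)\mathbb Z$, because $\mathbb F_q^*$ permutes the points freely. The map $\varphi\mapsto\mu_\varphi$ is $\mathrm{GL}(V)$-equivariant and factors through $\mathcal P$.

Let $S_0\subset S$ be the subgroup of functions of integral zero, and $\bar S_0$ its image in $\mathcal P$. It is generated by the functions $1_{u+Y'}-1_{Y'}$. The product
$$E_u^{Y'}(\omega)^{-1}=u\omega\prod_{0\neq y\in Y'}\frac{(y-u)\omega}{y\omega}$$
and (F1) show that $E_u^{Y'}$ has exponent $1_{u+Y'}-1_{Y'}$. So $\bar S_0$ consists of the exponents of products of the $(E_u^{Y'})^{\pm1}$, which we call *$E$-products*. For $\varphi\in S$ and nonconstant $a\in A$ we have $\varphi(a\,\cdot)-|a|^r\varphi\in S_0$. Hence
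$$(|a|^r-1)\bar S\subset\bar S_0.\tag{3}$$

Let $W_\Lambda$ be a compact open fundamental domain for $\Lambda$ in $\{\lambda=1\}$. Taking $\|x\|=|\lambda(x)|$ gives
$$Z_{\lambda,\Lambda}(\varphi)=\mu_\varphi(W_\Lambda).\tag{4}$$

For $\varphi=1_{u+Y'}$, the inner sum in $Z_{\lambda,\Lambda}$ is $[Y'\cap H:a\Lambda]$ if $a\in\lambda(u+Y')$, and zero otherwise. So (F2) says that $\operatorname{ord}_{\lambda,\Lambda}f=Z_{\lambda,\Lambda}(\varphi)$ when $f=E_u^{Y'}$. By (3), this formula holds for every modular unit with an exponent $\varphi$. The same reasoning shows that its weight is $-\varphi(0)$.

### Orders in terms of periods

Assume that each $\mathcal K_v$ is $\mathrm{GL}(Y_v)$, a principal congruence subgroup, or a pro-$p$ Iwahori subgroup. Call an adelic linear form $\lambda=(\lambda_v)$ *unimodular* if all $\lambda_v$ are nonzero and $\lambda_v(Y_v)=O_v$ for almost all $v$. Let $\Lambda_v\subset H_v=\ker\lambda_v$ be the lattice of those $b$ whose transvection lies in $\mathcal K_v$. Define the formal sums
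$$\rho_v(\lambda)=\sum_{x\in V_v/\Lambda_v,\ \lambda_v(x)=1}[x],\qquad\delta_v(\lambda)=(1-q_v^{r-1}\tau_v)\rho_v(\lambda).$$

Any given bounded set of translations preserves all sufficiently large orbits. So a large orbit $o$ occurs in $\rho_v$ with multiplicity $\#\big((o\cap H_v)/\Lambda_v\big)$, and $\tau_vo$ occurs $q_v^{r-1}$ times as often. Hence $\delta_v$ is a finite sum.

For large $k$, the number of terms of $\rho_v$ in $\pi_v^{-k}Y_v$ is likewise multiplied by $q_v^{r-1}$ when $k$ increases by one. Hence $\delta_v\in D_v$. For almost all $v$ we have $\delta_v=(1-\tau_v)[\Sigma_v]$, so $\delta(\lambda)=\bigotimes\delta_v(\lambda)$ lies in $D$. It depends only on the $\mathcal K$-orbit of $\lambda$.

For an ideal $\mathfrak m\subset A$ put $\tau_{\mathfrak m}=\prod\tau_v^{v(\mathfrak m)}$, and let
$$\Theta=\sum_{\mathfrak m}|\mathfrak m|^{r-1-s}\tau_{\mathfrak m}\,\Big|_{s=0}\in\mathbb Q[\mathbb G/K^*].$$
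Each coefficient is the value at $X=q^{r-1}$ of a rational function whose power series lies in $\mathbb Z[[X]]$. That series converges $p$-adically to this value. Therefore $\Theta$ is $p$-integral and
$$\Theta\equiv1\pmod p.\tag{5}$$

**Lemma 4.** Let $\varphi\in S_{\mathbb Q}^{\mathcal K}$, let $\lambda$ be defined over $K$, and let $\Lambda=H\cap\prod\Lambda_v$. Then $Z_{\lambda,\Lambda}(\varphi)=\langle\varphi,\Theta\delta(\lambda)\rangle$.

*Proof.* We have $H/\Lambda=\bigoplus_vH_v/\Lambda_v$ and $\rho_v=\sum_{k\ge0}q_v^{k(r-1)}\tau_v^k\delta_v$. So the series defining $Z_{\lambda,\Lambda}$ equals
$$\sum_{\mathfrak m}|\mathfrak m|^{r-1-s}\sum_{a\in K^*}\big(|a|/|\mathfrak m|\big)^{-s}\varphi\big(a\tau_{\mathfrak m}\delta(\lambda)\big).$$
The inner sum is finite and depends only on the class of $\tau_{\mathfrak m}$ in $\mathbb G/K^*$. Now put $s=0$. ∎

By strong approximation for $\mathrm{SL}_r$, every $\mathcal K$-orbit of unimodular forms contains a form defined over $K$. Strong approximation for the stabilizer $\mathrm{SL}_{r-1}\ltimes\mathbb G_a^{r-1}$ then identifies $\mathrm{Bd}(\mathfrak n)$ with the set of unimodular forms modulo $K^*\mathcal K(\mathfrak n)$.

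## 5. The determinant of the order map

Let $\mathcal K=\mathcal K(\mathfrak n)$, and let $e_v$ be averaging over $\mathrm{GL}(Y_v)$. The operator $\theta_v=1-\tau_ve_v$ is an isomorphism $M_v\otimes\mathbb Q\to D_v\otimes\mathbb Q$. Put $\theta=\bigotimes\theta_v$ and
$$\mathcal L'=\{\alpha\in\mathcal P^{\mathcal K}:\langle\alpha,\theta M\rangle\subset\mathbb Z\}.$$

**Proposition 5.** The map $\operatorname{ord}:\mathcal P^{\mathcal K}\to\mathbb Q^{\mathrm{Bd}(\mathfrak n)}$, $\alpha\mapsto(\langle\alpha,\Theta\delta(\lambda)\rangle)_\lambda$, is bijective. The lattice $\operatorname{ord}\mathcal L'$ has covolume $\Pi(\mathfrak n)$.

*Proof.* Identify $\alpha$ with the function $f=\langle\alpha,\theta(\cdot)\rangle$ on the natural basis of $M_{K^*}$. Then $\mathcal L'$ consists of the integer-valued functions. Extend scalars to $\mathbb C$ and decompose source and target orthogonally according to the characters $\chi$.

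In the $\chi$-part, $f(c^{-1}x)=\chi(c)f(x)$ for ideles $c$. Such an $f$ is determined by its restriction to the primitive vectors modulo $\mathfrak n$. The same holds for the target with primitive forms, and both restrictions scale norms by the same factor. Each $\chi$-part has dimension $N$.

On the $\chi$-part, the order map is $\bigotimes_{v\mid\mathfrak n}B_v$ times the value $L_A(\chi,1-r)$ with its Euler factors at $v\mid\mathfrak n$ removed. Here, with $z=\chi(\pi_v)$,
$$(B_vf)(\lambda)=(1-zq_v^{r-1})^{-1}f\big(\theta_v^{-1}\delta_v(\lambda)\big).$$

Fix $v\mid\mathfrak n$, with $m$ and $c$ as in §1, and write $Q=q_v$, $\pi=\pi_v$. Let $F_j$ be the space of $\chi$-equivariant functions on $\Sigma_v$ modulo $\pi^j$. It is zero for $j<c$ and has dimension $N_v(j)$ for $j\ge c$. Take $f\in F_j$ orthogonal to $F_{j-1}$, where $c\le j\le m$, and put
$$g(a)=\int_{x\in\Sigma_v,\ \lambda(x)=a}f(x)\,dx,\qquad\mathrm{vol}(H_v\cap Y_v)=1.$$
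Since $\Lambda_v=\pi^m(H_v\cap Y_v)$, we have the following identity of rational functions of $z$ when $j\geq1$:
$$(B_vf)(\lambda)=Q^{m(r-1)}\sum_{k\ge0}(zQ^{r-1})^kg(\pi^k).\tag{6}$$
When $j=0$, the operator $\theta_v^{-1}$ contributes an extra factor $(1-z)^{-1}$.

*Case $j=0$.* For $f=1$ we have $g(1)=1$ and $g(\pi^k)=1-Q^{1-r}$ for $k\geq1$. So $B_v$ multiplies constants by $Q^{m(r-1)}/(1-zQ^{r-1})$.

*Case $j\ge1$.* Let $\psi$ be an additive character of conductor $O_v$, and put
$$\hat f(\lambda)=\int_{\Sigma_v}f(x)\psi(\lambda(x)/\pi^j)\,dx,\qquad\mathrm{vol}(Y_v)=1.$$
The function $f$ is supported on primitive vectors and has mean zero on cosets of $\pi^{j-1}Y_v$. The Fourier transform exchanges these two properties. Hence $f\mapsto Q^{rj/2}\hat f$ is an isometry onto the corresponding summand of the target. Fourier inversion in $a$ gives
$$g(a)=\hat f(\lambda)\sum_{y\in(O_v/\pi^j)^*}\chi(y)\psi(-ya/\pi^j).$$

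If $c\ge1$, this Gauss sum vanishes at $a=\pi^k$ unless $k=j-c$, where it has modulus $Q^{j-c/2}$. If $c=0$, it equals $0$, $-Q^{j-1}$ or $(Q-1)Q^{j-1}$ according as $k<j-1$, $k=j-1$ or $k\ge j$. Substituting in (6), we find in both cases that $B_v$ multiplies norms on this summand by
$$Q^{m(r-1)+rj/2-c(r-1/2)}\,\frac{|1-\chi(v)Q^{-r}|}{|1-\chi(v)Q^{r-1}|}.$$

Finally,
$$\sum_j j\dim(F_j/F_{j-1})=mN_v(m)-\sum_{j=c}^{m-1}N_v(j).$$
Hence $|\det B_v|^{1/N_v(m)}=\varepsilon_v(\chi)/|1-\chi(v)Q^{r-1}|$. These denominators restore the missing Euler factors, so the determinant has absolute value $\Pi(\mathfrak n)$. It is nonzero because $L_A(\chi,s)$ has no zeros or poles with $\operatorname{Re}s<0$. ∎

## 6. Proof of Theorem A

### Part (1)

Let $f$ be a modular unit for $\Gamma(\mathfrak n)$. By Proposition 5, some $\alpha\in\mathcal P^{\mathcal K(\mathfrak n)}$ has the same orders as $f$. By (3), a multiple $k\alpha$ with $k\geq1$ is the exponent of an $E$-product $F$. Then $f^k/F$ has all orders zero, so it is constant by (F3). Thus $\mu(f)=\mu_\alpha$.

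The formulas for the weight and the orders were proved in §4. By (4) and Proposition 5, $\mu_\alpha=0$ only if $\alpha=0$. This proves the last assertion.

### Part (2): sufficiency

Let $\mathcal U$ be the group of $\alpha\in\mathcal L$ for which $\mu_\alpha$ is $\mathbb Z$-valued.

**Proposition 6.**

1. The quotient $\mathcal L/\mathcal U$ is cyclic of order $(q-1)\sigma$, generated by $\alpha_0$.
2. An element $\alpha\in\mathcal L$ lies in $\mathcal U$ as soon as one $\mu_\alpha(W_\Lambda)$ is an integer.
3. Every $\alpha\in\mathcal U\cap\mathcal P^{\mathcal K(\mathfrak n)}$ is the exponent of a modular unit for $\Gamma(\mathfrak n)$.

*Proof.* Let $\alpha\in\mathcal L$ and $G=\mathrm{SL}_r(K)$. By Lemma 3, $g\alpha-\alpha\in\bar S$ for $g\in G$. As $G$ acts trivially on $\bar S/\bar S_0$, the map $g\mapsto g\alpha-\alpha$ is a homomorphism $G\to\bar S/\bar S_0$. Since $G$ is perfect,
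$$g\alpha-\alpha\in\bar S_0\qquad(g\in G).\tag{7}$$

So $\mu_\alpha\bmod\mathbb Z$ is $G$-invariant. By (2) and the inclusion $(q-1)\mathcal L\subset\bar S$, its values are killed by $(q-1)\sigma$, which is prime to $p$.

Rational translations are dense in the translations of a chart, so all cosets of a given $O_\infty$-lattice have the same mass modulo $\mathbb Z$. A ball, or a set $W_\Lambda$, is the disjoint union of a $p$-power number of cosets of any sufficiently small lattice. So if one ball or one $W_\Lambda$ has integral mass, then $\mu_\alpha$ is integral on that chart. By $G$-invariance it is then integral everywhere.

This proves (2), and shows that the mass of a fixed ball embeds $\mathcal L/\mathcal U$ in $\frac1{(q-1)\sigma}\mathbb Z/\mathbb Z$. By the refinement of the congruence (2) for $u=0$, the class $\alpha_0$ maps to a generator. This proves (1).

For (3), take $f$ with $\mu(f)=\mu_\alpha$, using (F1). Then $f\circ\gamma=\epsilon(\gamma)f$ for a character $\epsilon$ of $\Gamma(\mathfrak n)$. It has finite order, since a power of $f$ is an $E$-product up to a constant. By (7), $(f\circ g)/f$ is also an $E$-product up to a constant. Hence, for each $g\in G$, we have $\epsilon(g\gamma g^{-1})=\epsilon(\gamma)$ on some congruence subgroup.

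It follows that the groups $\ker\epsilon\cap\Gamma(\mathfrak m)$, for $\mathfrak m\subset\mathfrak n$, define a group topology on $G$. The completion $\hat G$ is a central extension of $\mathrm{SL}_r(\mathbb A)$ by the finite cyclic group $C=\bigcap_{\mathfrak m}\epsilon(\Gamma(\mathfrak m))$, and it splits over $G$.

By (F5), a faithful character $C\to\mathbb R/\mathbb Z$ extends continuously to $\hat G$. Since $G$ is dense and perfect, this extension is trivial, so $C=1$. Thus $\epsilon$ is trivial on a congruence subgroup and extends to the closure of $\Gamma(\mathfrak n)$ in $\mathrm{SL}_r(\mathbb A)$. That closure is topologically generated by pro-$p$ groups, and $C_\infty^*$ has no $p$-torsion. So $\epsilon=1$. ∎

Together with (4), this proves sufficiency.

### Part (2): necessity

Let $\alpha$ be the exponent of a modular unit $f$. The condition on $Z_{\lambda,\Lambda}$ follows from (4) and (F1). It remains to show that $\alpha\in\mathcal L$.

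We first show that $\mu_{g\alpha}$ is integral for every $g\in\mathrm{GL}_r(\mathbb A)$, where $(g\varphi)(x)=\varphi(xg)$. Since $\bar S_0$ is stable under $g$, we may multiply $f$ by an $E$-product and assume that it has weight zero.

After rescaling by $K^*$, a multiple $k\alpha$ with $k\geq1$ is represented by $\sum m_u1_{u+Y}$. Here $u$ runs over the nonzero elements of $\mathfrak n^{-1}Y/Y$, the integers $m_u$ have sum zero, and we may take $f$ to be $\Gamma(\mathfrak n)$-invariant. The function $F=\prod(E_u^Y)^{m_u}$ is a ratio of division points, so it is defined over $K$ on the moduli scheme of (F4).

By (F3), $F$ is a $k$-th power on one geometric component. The components are conjugate over $K$, so it is a $k$-th power on each of them. On the component indexed by $g$, its exponent is $kg\alpha$. Hence $\mu_{g\alpha}$ is integral, and the following proposition completes the proof.

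**Proposition 7.** If $\alpha\in\mathcal P$ and $\mu_{g\alpha}$ is integral for all $g\in\mathrm{GL}_r(\mathbb A)$, then $\alpha\in\mathcal L$.

*Proof.* **Step 1: the periods lie in $\mathbb Z[1/p]$.** Put $\mathcal R=\mathbb Z[1/p,e^{2\pi i/p}]$. Let $\psi=\psi_\infty\prod\psi_v$ be a nontrivial character of the full adele group that is trivial on $K$. Fix a level for $\alpha$. For linearly independent forms $\lambda_v,\xi_v$ on $V_v$, put
$$w_v(\lambda_v,\xi_v)=\int_{\lambda_v(x)=1}\psi_v(-\xi_v(x))\,[x]\,dx,\qquad\mathrm{vol}(H_v\cap Y_v)=1.$$
Large orbits, and large sets $\pi_v^{-k}Y_v$, are stable under a lattice in $H_v$ on which $\psi_v\circ\xi_v$ is nontrivial. So $w_v$ is a finite sum of degree zero, that is, $w_v\in D_v\otimes\mathcal R$.

Let $\lambda,\xi$ be independent forms defined over $K$. Then $w_v=(1-\tau_v)[\Sigma_v]$ for almost all $v$. For $\varphi$ representing $\alpha$ and $\Lambda$ small,
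$$\int_{W_\Lambda}\psi_\infty(\xi(x))\,d\mu_\alpha=\sum_{a\in K^*}\ \sum_{x\in V/\Lambda,\ \lambda(x)=1}\varphi(ax)\prod_v\psi_v(-\xi(x))=\frac{\langle\alpha,\bigotimes w_v\rangle}{\mathrm{vol}(\hat\Lambda)}.$$
The sum over $a$ is finite, so no continuation is needed. The left side lies in $\mathcal R$, and the volume is a power of $p$.

Apply this to all $g\alpha$. We get $\langle\alpha,\bigotimes w_v\rangle\in\mathcal R$ even after the pair $(\lambda_v,\xi_v)$ is changed arbitrarily at finitely many $v$. It therefore suffices to show that the $w_v$ span $D_v\otimes\mathcal R$.

Let $X$ be the quotient by their span. Fix a nonzero $x_0\in V_v$ and put $\Phi(x)=[x]-[x_0]\in X$. Fix $\lambda_v$ and lattices $B_0\subset B_1$ in $H_v$ such that $\Phi$ is $B_0$-invariant on $\{\lambda_v=1\}$. Choose $k$ so large that $\pi_v^{-k}Y_v$ and all orbits outside it are $B_1$-stable.

Consider $\Phi$ on the finite set $(\{\lambda_v=1\}\cap\pi_v^{-k}Y_v)/B_0$. Its Fourier coefficient at a character nontrivial on $B_1$ is a unit times the image of some $w_v$, so it vanishes. Fourier inversion over $\mathcal R$ shows that $\Phi$ is $B_1$-invariant.

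As $B_1$ is arbitrary, $\Phi$ is constant on each affine hyperplane not through $0$. Any two independent vectors lie on such a hyperplane, and $r\geq2$. So $\Phi=0$ and $X=0$.

**Step 2: the periods are $p$-integral.** Let $\mathcal M$ be the group of $\beta\in\mathcal P$ such that all $\mu_{g\beta}$ are $p$-integral. It contains $\mathcal L_{(p)}=\mathcal L\otimes\mathbb Z_{(p)}$, by (2) and Lemma 3. Suppose that it is larger.

Then for some $\mathfrak n$, the image of $p\mathcal M\cap\mathcal L^{\mathcal K(\mathfrak n)}$ in $\mathcal L^{\mathcal K(\mathfrak n)}/p$ is nonzero. Let $\mathcal K'\supset\mathcal K(\mathfrak n)$ be the level with pro-$p$ Iwahori components at all $v\mid\mathfrak n$. It acts on this image through a finite $p$-group, so it fixes a nonzero element $\bar\beta$.

We claim that $\bar\beta$, viewed as an $\mathbb F_p$-valued form on $D$, factors through the module $D'$ of level $\mathcal K'$. The kernel of $D_v\to D_v'$ is generated by the elements $[xg]-[x]$ with $g\in\mathcal K_v'$. In the $\mathcal K'_v$-coinvariants of $D_v$, such an element is independent of $x$. It is therefore additive in $g$, and it vanishes if $g$ fixes a nonzero vector. The group $\mathcal K_v'$ is generated by such $g$, namely elementary matrices and diagonal matrices with one nontrivial entry. This proves the claim.

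By Lemma 1, $D'_{K^*}$ has no $p$-torsion. So $\bar\beta$ lifts to some $\beta\in\mathcal L^{\mathcal K'}$, and $\beta\in p\mathcal M\setminus p\mathcal L$. By (4), Lemma 4 and (5), we have $\langle\beta,\delta(\lambda)\rangle\equiv0\pmod p$ for all unimodular $\lambda$. We reach a contradiction by showing that the $\delta_v(\lambda)$ span $D'_v/p$.

This is clear for $v\nmid\mathfrak n$. For $v\mid\mathfrak n$, choose a basis $b_0,\dots,b_{r-1}$ of $Y_v$ adapted to $\mathcal K_v'$, and put $b_{j+r}=\pi_vb_j$ for $j\in\mathbb Z$. Let $L_j$ be the $O_v$-span of the $b_i$ with $i\ge j$. The orbits are $o(j,c)=cb_j+L_{j+1}$, with $c\in(O_v/\pi_v)^*$.

Let $\lambda_v$ be the multiple of a coordinate form with $\lambda_v(cb_j)=1$. Then $\Lambda_v=H_v\cap L_j$ and $b_{j-1}\in H_v$. For $i\le j-2$, the multiplicity of $o(i,c')$ in $\rho_v$ is either $0$ or $[H_v\cap L_{i+1}:\Lambda_v]$, which is divisible by $p$. Hence
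$$\delta_v(\lambda)\equiv o(j,c)+\sum_{c'}o(j-1,c')\pmod p.$$
Differences of these elements give all $o(j,c)-o(j,1)$. Modulo those, we also get all $o(j,1)-o(j-1,1)$. Together they span $D'_v/p$. ∎

This proves Theorem A. In particular, $\mathcal U$ is the group of all modular units modulo constants.

## 7. Proof of Theorem B

Let $\mathcal K=\mathcal K(\mathfrak n)$, and let $T$ be the set of primes dividing $\mathfrak n$. For lattices in one rational vector space, write $(X:X')=\mathrm{covol}(X')/\mathrm{covol}(X)$.

**Lemma 8.** $(\mathcal L^{\mathcal K}:\mathcal L')=(q-1)^\kappa$.

*Proof.* For $J\subset T$, let $M^J$ be obtained from $M$ by replacing $M_v$ with $\theta_v^{-1}D_v$ for $v\in J$. Let $X_J$ be its image in $M_{K^*}\otimes\mathbb Q$. The lattices $\mathcal L'$ and $\mathcal L^{\mathcal K}$ are dual to $X_\emptyset$ and $X_T$. So we must compute $(X_\emptyset:X_T)$.

If $J\ne T$, then $M^J$ is free over $\mathbb Z[\mathbb F_q^*]$. Lemma 1, and Lemma 2 with $B=0$, show that $(M^J)_{K^*}$ is torsion-free. Thus $X_J=(M^J)_{K^*}$.

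Let $v\in T\setminus J$, and write $X=X_J$, $X'=X_{J\cup\{v\}}$ and $e=e_v$. Let $\mathfrak I$ be the augmentation ideal of $\mathrm{GL}(Y_v)$. From $D_v=\mathfrak IM_v+(1-\tau_v)M_v$ we get
$$X'=\mathfrak IX+\big((1-\tau_v)(1-e)+e\big)X.$$
Hence $eX'=eX$ and $X'\cap\ker e=\mathfrak IX+(1-\tau_v)(X\cap\ker e)$. Now $(X\cap\ker e)/\mathfrak IX$ is the torsion subgroup of $X/\mathfrak IX$. So $(X:X')$ is the order of the $\tau_v$-coinvariants of that torsion subgroup.

The group $X/\mathfrak IX$ is $(M^J)_{K^*}$ for the level obtained by removing $v$ from $\mathfrak n$. It is torsion-free unless $J=T\setminus\{v\}$ and $\nu\ge2$. In that case Lemma 3(2) describes its torsion, and the $\tau_v$-coinvariants have order $(q-1)^\kappa$. Adding the primes of $T$ one at a time proves the lemma. ∎

*Part (1).* By Theorem A and Proposition 6, the units for $\Gamma(\mathfrak n)$ modulo constants form a subgroup of index $(q-1)\sigma$ in $\mathcal L^{\mathcal K}$. By Proposition 5 and Lemma 8, the lattice of their divisors has covolume $(q-1)\sigma\cdot(q-1)^{-\kappa}\,\Pi(\mathfrak n)$.

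*Part (2).* The weight and the sum of the orders are linear forms on $\mathcal P^{\mathcal K}$ invariant under $\mathbb A^*\cdot\prod\mathrm{GL}(Y_v)$. This group permutes the basis of $M_{K^*}$ transitively, so the two forms are proportional.

The class $[1_Y]$ has weight $-1$. Its order is $(q-1)|\mathfrak n|^{r-1}\zeta_{(\mathfrak a^{-1})}(1-r)$ along each boundary divisor with $\lambda(Y)\sim\mathfrak a$. There are $(q-1)^{-1}|\mathfrak n|^r\prod_{v\mid\mathfrak n}(1-q_v^{-r})$ of these for each ideal class. So a unit of weight $k$ has a divisor of degree $\pm kd$, where $d$ is the denominator in the statement. Since $E_u^Y$ has weight one, there is an exact sequence
$$0\to\mathrm{Cl}^0(\mathfrak n)\to\mathrm{Cl}(\mathfrak n)\to\mathbb Z/d\to0.$$

*Part (3).* The groups $\mathrm{GL}(Y)$ and $\mathrm{SL}(Y)$ have the same $h$ boundary divisors. The exponent of a unit $f$ for $\mathrm{SL}(Y)$ is $\mathrm{GL}(Y)$-invariant, so $f\circ\gamma=(\det\gamma)^{-m}f$ for some type $m\in\mathbb Z/(q-1)$. All $t$-orders of $f$ are congruent to $m$ modulo $q-1$ [G, §7.14].

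Every type occurs. Indeed, [G, Prop. 2.13] gives a unit of type $\deg\mathfrak m$ for every nonzero proper ideal $\mathfrak m$, and these degrees have greatest common divisor one. Hence $\#\mathrm{Cl}(\mathrm{GL}(Y))$ is $(q-1)^{1-h}$ times the order in part (1) for $\mathfrak n=A$.

The classes $[1_{\mathfrak bY}]/(q-1)$, for $(\mathfrak b)\in\mathrm{Pic}A$, form the basis of $\mathcal L^{\mathcal K(A)}$ dual to that of $D_{K^*}=\mathbb Z[\mathrm{Pic}A]$. Their divisors, measured in $t^{q-1}$, are the elements $(\mathfrak b)^{-1}\vartheta$. By Theorem A and the congruence above, an integral combination of these classes belongs to a unit of type zero exactly when its divisor lies in $R$. So the divisors of $\mathrm{GL}(Y)$-invariant units form $R\cap\vartheta R$. ∎

## 8. Proof of Corollary C

(1) For $\Gamma(\mathfrak n)$ with $\mathfrak n\neq A$ this follows from Theorem B. In general, push forward along the finite map from the Satake compactification of a principal congruence subgroup.

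(2) The form $\Delta_a$ has exponent $(1-|a|^r)[1_Y]$, so $\Delta$ has exponent $-(q_\infty-1)(q-1)\sigma\alpha_0$. The class $\alpha_0$ has a period equal to $1$, and it has order $(q-1)\sigma$ modulo $\mathcal U$. Hence $\mathbb Q\alpha_0\cap\mathcal U=\mathbb Z(q-1)\sigma\alpha_0$, which gives the first assertion. The root $\eta$ is $\mathrm{SL}(Y)$-invariant by Theorem A. It is a modular form by (F3).

(3) Integration makes $\bar S/\bar S_0$ a quotient of $\mathbb Z[1/p]$. It is finite by (3), so it is generated by $[1_Y]$. Put $\mathcal L_1=\bar S+\mathbb Z\alpha_0=\bar S_0+\mathbb Z\alpha_0$. By Proposition 6,
$$\mathcal U+\mathcal L_1=\mathcal L,\qquad\mathcal U\cap\mathcal L_1=\bar S_0+\mathbb Z(q-1)\sigma\alpha_0.$$
The second group is generated by the exponents of the $E_u^{Y'}$ and of $\eta$. So the quotient in question is $\mathcal L/\mathcal L_1$, which is given by Lemma 3(1).

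(4) The form $\Delta(az)$ has exponent $-(q^2-1)1_{aA\oplus A}$. For a monic $b\mid\mathfrak n$, take
$$x_v=(\pi_v^{v(b)},1),\qquad y_v=(\pi_v^{v(b)-1},1).$$
Let $\varphi_v$ be the characteristic function of $aO_v\oplus O_v$. For $c\in K^*$, the difference $\varphi_v(cx_v)-\varphi_v(cy_v)$ equals $1$ if $v(c)=v(a)-v(b)\ge0$, and $0$ otherwise. So the corresponding period of $1_{aA\oplus A}$ is $q-1$ if $b\mid a$, and $0$ otherwise.

The $k$-th root is a modular unit, so Theorem A gives
$$\frac{(q-1)(q^2-1)}k\sum_{b\mid a\mid\mathfrak n}r_a\in\mathbb Z\qquad\text{for all monic }b\mid\mathfrak n.$$
Möbius inversion gives $k\mid(q-1)(q^2-1)r_a$ for every $a$. ∎
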